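# Dyson Brownian motion from anisotropic mini-batch noise in wide layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the singular values of a wide weight matrix trained by stochastic gradient descent perform Dyson Brownian motion, with index $\beta=1$, on the scale of their spacing. The result concerns the algorithm itself, whose noise has low rank and is non-Gaussian, anisotropic and dependent on the weights. It holds at a typical level and training step, when the learning rate times the width tends slowly to zero. We assume moment, non-degeneracy and continuity conditions on the gradient, and a bound on the Fisher information of the weights. The spacing statistics of the Gaussian orthogonal ensemble and a linear scaling rule follow. We verify all assumptions for a nonlinear layer during training and for a teacher-student model in its stationary state.

## I. Introduction

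The weights of a neural network form a large system driven by noise, and one may ask which of their properties are independent of the model. One candidate is the statistics of neighbouring singular values, which in trained networks agree numerically with those of the Gaussian orthogonal ensemble (GOE) [3, 4]. Aarts, Lucini and Park [1] proposed a dynamical explanation: under stochastic gradient descent (SGD) the levels perform Dyson Brownian motion [2], with a noise strength set by the ratio of learning rate and batch size.

Their derivation replaces the mini-batch noise by a Gaussian matrix and applies Dyson's equation, which requires that matrix to be isotropic. The actual noise has neither property. Each sample contributes a gradient of rank one, whose covariance depends on the data and on the weights. The Coulomb coupling between two levels and the noise on each level are then different functions of the singular vectors. The equations for the levels do not close, and nothing ties the repulsion to the noise.

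Here we show that Dyson's dynamics nevertheless emerges at large width. The spacings around a typical level converge, as processes in time, to those of Dyson's infinite system in equilibrium. We use no Gaussian approximation, rotational symmetry, convexity or separable potential. The reason is that finite Fisher information forces nearby singular vectors to be almost uniformly mixed. Seen through a few such vectors, the noise is isotropic up to a common shift, and the mean gradient is a common shift as well.

Sec. II states the theorem and derives the equation for the spacings. Sec. III verifies the assumptions in two models, and Sec. IV summarises the scope of the result. Apps. A–C contain three estimates, and App. D identifies the limit.

Concerning earlier work, the picture of Ref. [1] was developed within the Gaussian approximation in Refs. [5, 6], and macroscopic spectra were studied in Ref. [7]. Olsen et al. [8] derive the singular value equation for isotropic Langevin noise and identify anisotropic noise as a direction for future work. In random matrix theory, local equilibrium is known for isotropic Dyson flows [9], and static universality is known for correlated ensembles [10]. The infinite system was constructed by Osada and by Tsai [11]. Our use of random frames follows the idea behind quantum ergodicity of random bases [12]. A related reduction of a Gaussian increment to a GOE block and a common shift appears for the Anderson model in Ref. [13]. To our knowledge, local convergence to Dyson's dynamics has not previously been proved for mini-batch SGD.

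## II. Stochastic weight matrix dynamics

### A. Mini-batch updates

Let $W$ be an $M\times N$ weight matrix with $N\le M\le CN$, transposing if necessary. Let $\theta$ collect all other variables of the model. By back-propagation, the gradient for one sample is $e\,x^T$, where $x$ is the input to the layer and $e$ is the error. Both are functions of $W$, $\theta$ and the sample. The update is

$$W_{n+1}=W_n-\frac{\alpha}{B}\sum_{b=1}^B e_bx_b^T, \tag{1}$$

with $B$ independent samples drawn afresh at each step. We keep $B$ fixed, put $\gamma=N\alpha$, and run $n_*$ steps, where

$$\gamma\to0,\qquad \gamma^5\log N\to\infty,\qquad n_*\gamma^2\to\infty. \tag{2}$$

This includes taking $N\to\infty$ at fixed $\gamma$ and then $\gamma\to0$.

Call a state $(W,\theta)$ *regular* if $\|W\|\le R$ and $\theta$ lies in a given set. Here $\|\cdot\|$ is the operator norm and $|\cdot|$ is the Euclidean or Frobenius norm. Constants do not depend on $N$ or $n$. In regular states we assume the following about averages over one sample.

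**(H1)** For every $q$ and all unit vectors $u,v$, we have $\mathbb E|u\cdot e|^q+\mathbb E|v\cdot x|^q\le C_q$.

**(H2)** $\mathrm{Var}(e^TPx)\ge c|P|^2$ for every matrix $P$ of rank at most two.

**(H3)** At fixed $\theta$, $\mathbb E|e(W)-e(W')|^2+\mathbb E|x(W)-x(W')|^2\le C|W-W'|^2$.

The last assumption concerns the run. Write $I(W)=\mathbb E|\nabla\log\varrho(W)|^2$ for the Fisher information of a matrix with density $\varrho$. Independent Gaussian entries of variance $1/N$ give $I=MN^2$.

**(H4)** With probability tending to one, all states up to step $n_*$ are regular. Moreover $I(W_n)\le CN^3$, and the conditional information satisfies $I(W_n|\theta_n)\le CN^3/\gamma$.

Some continuity assumption such as (H3) is to be expected, since noise that follows the eigenbasis can produce other Dyson indices [14].

### B. Dyson Brownian motion at large width

Let $\xi_1<\dots<\xi_N$ be the singular values, with vectors $u_i,v_i$. We call $\lambda_i=N\xi_i$ the levels and $S_i=\lambda_{i+1}-\lambda_i$ the spacings. The local noise strength is the single-sample variance

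$$g_i^2=\tfrac14\mathrm{Var}\big[(u_i\cdot e)(v_{i+1}\cdot x)+(u_{i+1}\cdot e)(v_i\cdot x)\big].$$

By (H1) and (H2) it lies between two positive constants.

The spacings of Dyson's infinite system at $\beta=1$ obey

$$dY_k=\sqrt2\,(d\mathsf B_{k+1}-d\mathsf B_k)+F_k(Y)\,dt,\qquad k\in\mathbb Z, \tag{3}$$

with independent Brownian motions $\mathsf B_k$ and

$$F_k(S)=\frac2{S_k}-\sum_{j\ne k,k+1}\frac{S_k}{(\lambda_{k+1}-\lambda_j)(\lambda_k-\lambda_j)}.$$

From now on $Y$ denotes the equilibrium solution with unit mean spacing (App. D). At each time it is the spacing sequence of the GOE bulk.

Fix a compact interval $\Delta\subset(0,\infty)$. Choose a step $n<n_*$ and an index $i$ uniformly, and condition on $\xi_i(W_n)\in\Delta$. We assume that this event has probability bounded below. This is a mild condition, since $[\epsilon,R]$ misses only a fraction $O(\sqrt\epsilon)+o(1)$ of the singular values (App. A). Define

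$$S_k^N(t)=S_{i+k}\big(W_{n+\lfloor Bt/\gamma^2\rfloor}\big),\qquad A^N(t)=\frac{\gamma^2}{B}\sum_{0\le l<Bt/\gamma^2}g_i^2(n+l).$$

**Theorem.** *Assume (2) and (H1)–(H4). Then $(S^N,A^N)$ is tight for locally uniform convergence of each coordinate. Every limit in law has the form*

$$S_k(t)=m\,Y_k\big(A(t)/m^2\big),\qquad k\in\mathbb Z,\ t\ge0. \tag{4}$$

*Here $0<m<\infty$ is the local mean spacing, $c\le\dot A\le C$, and $Y$ is independent of $(m,A)$.*

The model thus enters only through the unit of length $m$ and the clock $A$. There are two consequences.

First, ratios of neighbouring spacings converge in law to those of the GOE, along the full sequence. A spacing divided by the mean of its $K$ neighbours tends, as $N\to\infty$ and then $K\to\infty$, to the Gaudin–Mehta law [3], which the Wigner surmise approximates.

Second, $l$ steps take the training time $\alpha l$ and correspond to

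$$t=N^2\,\frac{\alpha}{B}\,(\alpha l).$$

Per unit training time, the hyperparameters enter this rate only through $\alpha/B$. This is the linear scaling rule [1, 15] for the local dynamics.

The same statements hold for the eigenvalues $\xi_i^2$ of $W^TW$, whose spacings differ by a locally constant factor.

### C. The effect of one update

Let $H$ be the symmetric matrix with off-diagonal blocks $NW$ and $NW^T$. Its eigenvalues are $\lambda_{\pm i}=\pm\lambda_i$, with eigenvectors $w_{\pm i}=(u_i,\pm v_i)/\sqrt2$, and $M-N$ zeros. Sums over $j$ run over this whole spectrum. The update (1) reads

$$H\to H+\gamma\,\Xi,\qquad \Xi=ZJZ^T.$$

The $2B$ columns of $Z$ are $(e_b,0)$ and $(0,x_b)$, and $J$ is a fixed symmetric matrix with $\|J\|\le1$. With $p_j=Z^Tw_j$, the matrix elements are $\Xi_{ij}=p_i^TJp_j$. We write $\mathbb E_n$ for the average over the fresh batch. By (H1), $\mathbb E_n|p_j|^q\le C_q$.

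We use two averaged norms,

$$\|f\|_p^p=\frac1N\mathbb E\Big[\mathbf 1_{\rm reg}\sum_{i:\,\xi_i\in\Delta}|f_i|^p\Big],\qquad [\nu]_q^q=\frac1N\mathbb E\Big[\mathbf 1_{\rm reg}\sum_j|\nu_j|^q\Big].$$

If $f_i$ refers to a fixed number of neighbours of $i$, these are also required to lie in $\Delta$. All estimates are uniform in $n<n_*$. Let $d_i$ be the smaller of $1$ and the distance from $\lambda_i$ to the rest of the spectrum.

**Lemma 1.** *For every compact $\Delta\subset(0,\infty)$ and $p<2$, we have $\|1/d\|_p\le C$.*

**Lemma 2.** *For $p<2$ and $2<r<3$ there is a $q$ such that, for all random real weights $\nu_j$ and $0<\eta\le1$,*

$$\Big\|\,\Big|\sum_{j\ne i}\frac{\nu_j}{\lambda_j-\lambda_i}\Big|+\sum_{j\ne i}\frac{d_i|\nu_j|}{(\lambda_j-\lambda_i)^2}\Big\|_p\le C[\nu]_q,$$

$$\mathbb E\,\mathbf 1_{\rm reg}\int_{N\Delta}\Big|\sum_j\frac{\nu_j}{\lambda_j-E-\mathrm i\eta}\Big|^rdE\le CN\eta^{-r}[\nu]_q^r.$$

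Let $\mu_i$ be the change of $\lambda_i$ in one update. Its first two perturbative terms are

$$\mu_i^{(1)}=\gamma\,\Xi_{ii},\qquad \mu_i^{(2)}=\gamma^2\sum_{j\ne i}\frac{\Xi_{ij}^2}{\lambda_i-\lambda_j}.$$

**Lemma 3.** *We have $\|\mu^{(2)}\|_{3/2}\le C\gamma^2$ and*

$$\big\|(\mu_i-\mu_i^{(1)}-\mu_i^{(2)})\,\mathbf 1\{\xi_i(W_{n+1})\in\Delta\}\big\|_1=o(\gamma^2).$$

These lemmas are proved in Apps. A, B and C. We also use the inequality between harmonic and arithmetic means,

$$\frac1{\lambda_{j+k}-\lambda_j}\le\frac1{k^2}\sum_{l=j}^{j+k-1}\frac1{S_l}. \tag{5}$$

### D. Local isotropy of the noise

Put $\kappa=(\gamma\log N)^{-1/4}$, so that $\kappa=o(\gamma)$ by (2). Cut the positive $\lambda$ axis into windows of length $L$. Call a window *full* if it contains at least $\kappa L$ levels. In a regular state, at most $C\kappa N$ levels lie in the other windows.

Let $G$ be the product over full windows of $SO(k)$, where $k$ is the number of levels in the window. It acts on the frames $U=(u_i)$ and $V=(v_i)$ by $(U,V)\to(UO,VO)$, leaving the levels fixed. The sign of each pair $(u_i,v_i)$ is chosen at random.

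**Lemma 4.** *There is a deterministic $L\in[N^{1/8},N^{1/4}]$ for which $(U,V)$ can be coupled to a frame $(\hat U,\hat V)$ in the same orbit, independently of the fresh batch, as follows. Given $\theta_n$ and the orbit, $(\hat U,\hat V)$ is uniformly distributed, and*

$$\mathbb E\big(|U-\hat U|^2+|V-\hat V|^2\big)\le C\kappa^2N.$$

*Proof.* Let $\varrho$ be the density of $NW$ given $\theta_n$, and put $\Theta_{ij}=u_i^T(\nabla\log\varrho)v_j$. By (H4), $\mathbb E\sum\Theta_{ij}^2\le CN/\gamma$.

In singular value coordinates, Lebesgue measure is a function of the levels times Haar measure on the frames. The conditional density on an orbit is therefore proportional to $\varrho$. A rotation in the $(i,j)$ plane changes $NW$ at the rate $(\lambda_i-\lambda_j)(u_iv_j^T+u_jv_i^T)$, up to sign. Hence the mean Fisher information on $G$, with the Frobenius metric, is at most

$$I_L=\mathbb E\sum_{i,j}(\lambda_i-\lambda_j)^2\,\Theta_{ij}^2\,\mathbf 1\{|\lambda_i-\lambda_j|\le L\}.$$

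Summing over powers of two gives $\sum_LI_L/L^2\le CN/\gamma$. One of the powers of two in $[N^{1/8},N^{1/4}]$ therefore satisfies $I_L\le CL^2N/(\gamma\log N)$.

The Ricci curvature of $SO(k)$ is $(k-2)/4$, so that of $G$ is at least $\rho=\kappa L/8$. By the Bakry–Émery and Otto–Villani inequalities [16], the squared Wasserstein distance of a law on $G$ from Haar measure is at most its Fisher information divided by $\rho^2$. Optimal couplings on the orbits thus have mean squared distance at most

$$I_L/\rho^2\le\frac{CN}{\gamma\kappa^2\log N}=C\kappa^2N.\qquad\square$$

Let $F_i^K$ denote $F_i$ with its sum restricted to $|j-i|\le K$. Put $\Lambda_0=4$, $\Lambda_{\pm1}=-2$ and $\Lambda_k=0$ otherwise. Write $\partial f_i=f_{i+1}-f_i$.

**Lemma 5.** *For fixed $k$ and $K$:*

*(a) $\|\mathbb E_n\partial\mu_i^{(1)}\|_1=o(\gamma^2)$.*

*(b) $\|g_{i+k}^2-g_i^2\|_3\to0$, and $\big\|B\gamma^{-2}\,\mathrm{Cov}_n(\partial\mu_i^{(1)},\partial\mu_{i+k}^{(1)})-g_i^2\Lambda_k\big\|_1\to0$.*

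*(c) $\limsup_N\big\|B\gamma^{-2}\,\mathbb E_n\partial\mu_i^{(2)}-g_i^2F_i^K\big\|_1\le C/K$.*

*Proof.* We first freeze the noise along the orbit. Obtain $\bar W$ by lowering each level in a full window to the left end of that window. Then $\bar W$ is constant on the orbit, $\|\bar W\|\le\|W\|$, and $|W-\bar W|\le N^{-1/4}$.

A hat denotes a quantity computed with the frame $(\hat U,\hat V)$ and with $Z$ evaluated at $\bar W$. By (H1), (H3) and Lemma 4, followed by interpolation,

$$[p-\hat p]_2\le C\kappa,\qquad [p-\hat p]_q\to0\quad\text{for every }q. \tag{6}$$

Condition on $\theta_n$ and the orbit. By (H1), each $\mathbb E_n\hat\Xi_{ij}$ and each $\mathbb E_n\hat\Xi_{ij}\hat\Xi_{kl}$ is a function on $G$ with bounded Lipschitz constant. By concentration of Haar measure [16], it differs from its Haar average by $O(\rho^{-1/2})=O(N^{-1/17})$ in every $L^q$.

For indices in one full window, the Haar averages are invariant tensors. Up to the error just stated, therefore,

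$$\mathbb E_n\hat\Xi_{ij}=b\,\delta_{ij},\qquad B\,\mathrm{Cov}_n(\hat\Xi_{ij},\hat\Xi_{kl})=g^2(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})+g'\delta_{ij}\delta_{kl}, \tag{7}$$

where $b$, $g^2$ and $g'$ depend on the window but not on the indices. All but a fraction $O(\kappa)$ of the indices $i$ share a full window with any fixed number of their neighbours.

Equations (6) and (7) give $\|\mathbb E_n\partial\mu^{(1)}\|_1\le C\gamma\kappa$, which is (a). Since $g_i^2=B\,\mathrm{Var}_n\Xi_{i,i+1}$ and $g'$ cancels in differences, they also give (b). They further show that $c_{ij}=B\,\mathbb E_n\Xi_{ij}^2$ satisfies $\|c_{i,i+k}-g_i^2\|_3\to0$ for fixed $k\neq0$.

For (c) we use the identity

$$\frac{B}{\gamma^2}\mathbb E_n\partial\mu_i^{(2)}=\frac{2c_{i,i+1}}{S_i}-\sum_{j\ne i,i+1}\frac{c_{ij}S_i}{(\lambda_{i+1}-\lambda_j)(\lambda_i-\lambda_j)}+B\,\mathbb E_nT_i,$$

where

$$T_i=\sum_{j\ne i,i+1}\frac{\Xi_{i+1,j}^2-\Xi_{ij}^2}{\lambda_{i+1}-\lambda_j}.$$

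By Lemma 1 and Hölder's inequality, the first term and the terms of the sum with $|j-i|\le K$ give $g_i^2F_i^K+o(1)$.

In the remaining terms use $c_{ij}\le C$ and sum over $i$ first. The sum telescopes and is at most $C/(\lambda_{j+K}-\lambda_j)+C/(\lambda_j-\lambda_{j-K})$. Let $\Delta'\subset(0,\infty)$ be a compact neighbourhood of $\Delta$. By (5) and Lemma 1, the $j$ with $\xi_j\in\Delta'$ contribute $O(1/K)$ to the norm. The other $j$ contribute $O(1/N)$.

It remains to show that $\|\mathbb E_nT\|_1\to0$. The sum of absolute values in $T_i$ is of order $\log N$, so cancellations are needed. Write

$$\Xi_{aj}^2=p_a^TJ\,(p_jp_j^T)\,Jp_a,\qquad a=i,\,i+1.$$

Apply Lemma 2 to the entries of $p_jp_j^T$, of $\hat p_j\hat p_j^T$ and of their difference. The omitted term $j=i$ is controlled by Lemma 1. With (6), this gives $\|T-\hat T\|_1\to0$ and $\|\hat T\|_{3/2}\le C$.

We may therefore discard the $i$ that do not share a full window with $i+1$. For the others, a quarter turn in the $(i,i+1)$ plane exchanges $\hat\Xi_{ij}^2$ and $\hat\Xi_{i+1,j}^2$, provided $j\ne\pm i,\pm(i+1)$. So $\mathbb E_n(\hat\Xi_{i+1,j}^2-\hat\Xi_{ij}^2)$ has Haar average zero and size $O(N^{-1/17})$. The two terms with $j=-i$ and $j=-(i+1)$ are $O(1/N)$.

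Finally, (5) and Lemma 1 give $\|\sum_{j\ne i}|\lambda_i-\lambda_j|^{-1}\|_1\le C\log N$. The remaining contribution is thus $O(N^{-1/17}\log N)$. $\square$

### E. Equation for the spacings

Call a continuous process $(S,\mathcal M,A)$, with $c\le\dot A\le C$, a *stationary solution* if the following hold.

1. $S_k(t)=S_k(0)+\mathcal M_k(t)+\int_0^tF_k(S)\,dA$.
2. The $\mathcal M_k$ are martingales for the filtration of the process, with brackets $\langle\mathcal M_k,\mathcal M_l\rangle=\Lambda_{k-l}A$.
3. The law is invariant under the shift $k\to k+1$, which leaves $A$ fixed, and the law of $S(t)$ does not depend on $t$.
4. $S_0\ge0$ and $\mathbb ES_0+\mathbb ES_0^{-3/2}<\infty$.

**Lemma 6.** *Every stationary solution has the form (4).*

This is proved in App. D.

*Proof of the theorem.* Fix $k$, $K$ and a time $T$. This time corresponds to $l_0=\lceil BT/\gamma^2\rceil=O(\log N)$ steps. Since $l$ updates have rank at most $Bl$, interlacing gives

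$$\xi_{j-Bl}(W_n)\le\xi_j(W_{n+l})\le\xi_{j+Bl}(W_n).$$

Outside an event of probability $o(1)$, the finitely many levels involved therefore stay in $\Delta$, and the states stay regular, during these steps. We stop the process at the first failure.

Interlacing also shows that replacing the sampled pair $(n,i)$ by $(n+l,i)$ with $l\le l_0$, or by $(n,i+1)$, changes its joint law with the run by $o(1)$ in total variation. Moreover, the sum of any $|f_{i+k}|$ over the $l_0$ steps has expectation at most $Cl_0\|f\|_1$.

Let $\mathcal M_k^N$ be the sum of the centred increments $\partial\mu^{(1)}_{i+k}-\mathbb E_n\partial\mu_{i+k}^{(1)}$. The centred second-order terms form another martingale. By Lemma 3 and the Burkholder inequality, its supremum has $L^{3/2}$ norm $O(\gamma^2l_0^{2/3})=o(1)$. Lemmas 3 and 5 now give

$$S_k^N(t)=S_k^N(0)+\mathcal M_k^N(t)+\int_0^tF_k^K(S^N)\,dA^N+\text{error}. \tag{8}$$

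Outside the exceptional event, the supremum of the error on $[0,T]$ has expectation at most $C/K+o(1)$.

The increments of $\mathcal M^N$ have conditional fourth moments $O(\gamma^4)$. By Lemma 5(b), its brackets differ from $\Lambda_{k-l}A^N$ by $o(1)$. So $\mathcal M^N$ is tight, and its limits are continuous martingales with the required brackets.

The clock $A^N$ is Lipschitz up to an error $O(\gamma^2)$. By Lemma 1, the integrand $F_k^K$ is bounded in $L^{3/2}$, so the integral in (8) is tight. The initial spacings have bounded mean, because the spacings in $\Delta$ add up to at most $N|\Delta|$. Since $K$ is arbitrary, $S^N$ is tight.

Along a convergent subsequence, the $L^{3/2}$ bound lets us remove the singularities of $F_k^K$ and pass to the limit in (8). Property 4 follows from Fatou's lemma. Property 3 follows from the total variation estimate and Lemma 5(b). In the limit, stationarity and (5) give $\mathbb E|F_k-F_k^K|\le C/K$, by the same telescoping as before. Letting $K\to\infty$ yields property 1.

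Every limit is thus a stationary solution, and Lemma 6 applies. $\square$

## III. Applications

In both models the input $x\in\mathbb R^N$ has a symmetric law, covariance at least $c$, and $|x|^2\le CN$. We also assume that each 1-Lipschitz function $f$ satisfies $\mathbb P(|f(x)-\mathbb Ef(x)|>s)\le2\exp(-cs^2)$.

An example is $x=\Sigma^{1/2}z$, with $z$ uniform on the sphere of radius $\sqrt N$ and any $c\le\Sigma\le C$. We take $\gamma$ as in (2). In this section $V$ denotes the teacher matrix.

### A. Nonlinear layer during training

Let $V$ be deterministic with $\|V\|\le C$, and put $h=Wx$ and $h^*=Vx$. Given $x$, the labels $y_k$ are independent, with laws depending only on $h_k^*$. The loss is $\sum_k\ell(h_k,y_k)$, so that $e_k=\psi(h_k,y_k)$ with $\psi=\partial_h\ell$. We assume:

- $\partial_h\psi$ and $\partial_h^2\psi$ are continuous in $h$ and bounded.
- The conditional mean $\bar\psi(h,h^*)$ of $\psi$ is Lipschitz and odd in $(h,h^*)$, and $|\psi-\bar\psi|\le C$.
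- The conditional variance of $\psi$ is bounded below on bounded sets of $(h,h^*)$.

These conditions hold for the non-convex loss $\ell=\frac12(\tanh h-y)^2$, where $y=\tanh h^*+\varepsilon$ and the noise is bounded, centred and non-degenerate. They also hold for logistic regression with binary labels drawn from the teacher.

**Proposition 1.** *Suppose that $I(W_0)\le CN^3$ and that $\|W_0\|\le C$ with probability tending to one, as for Gaussian initialisation. Then the theorem applies with $n_*=\lfloor\tau/\alpha\rfloor$, for any fixed training time $\tau>0$.*

*Proof.* There is no variable $\theta$. The sum $\sum_ku_k\bar\psi(h_k,h_k^*)$ is an odd Lipschitz function of $x$. Given $x$, the sum $\sum_ku_k(\psi-\bar\psi)$ has independent, bounded, centred terms. Thus $u\cdot e$ is sub-Gaussian with constant $C(1+\|W\|)$, which gives (H1). Assumption (H3) follows from $|e(W)-e(W')|\le C|(W-W')x|$.

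For (H2), conditioning on $x$ gives

$$\mathrm{Var}(e^TPx)\ge c_K\sum_k\mathbb E\big[(Px)_k^2\,\mathbf 1\{|h_k|,|h_k^*|\le K\}\big].$$

For $K$ large, depending on $R$, the Cauchy–Schwarz inequality shows that this is at least $c|P|^2$.

Next we bound the norm. Stop the run when $\|W\|$ exceeds $R$. The mean gradient has norm at most $C(1+\|W\|)$. For fixed unit vectors $u,v$, the martingale part of $u^TW_nv$ has sub-exponential increments of size $C_R\alpha$. By Bernstein's maximal inequality, it exceeds one before step $n_*$ with probability at most $2\exp(-c_RN/\gamma)$.

A union bound over a $\frac14$-net of size $9^{M+N}$ bounds the operator norm of the martingale by two, with probability tending to one. Gronwall's inequality gives $1+\|W_n\|\le(3+\|W_0\|)\exp(C\tau)$. We choose $R$ above this value.

For the Fisher information, condition on the samples. The update acts on row $k$ of $W$ with Jacobian $1-\alpha\mathsf H_k$, where

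$$\mathsf H_k=\frac1B\sum_b\partial_h\psi\;x_bx_b^T.$$

Since $\alpha\|\mathsf H_k\|\le C\gamma\le\frac12$, the update is a diffeomorphism. Let $s_k$ be row $k$ of the gradient of the conditional log-density. It changes according to

$$s_k'=(1-\alpha\mathsf H_k)^{-1}(s_k-r_k),$$

where

$$r_k=\nabla\log\det(1-\alpha\mathsf H_k)=-\frac\alpha B\sum_b\partial_h^2\psi\,\big[x_b^T(1-\alpha\mathsf H_k)^{-1}x_b\big]\,x_b.$$

The vector $s_k$ is independent of the fresh batch. Hence

$$\mathbb E_n|s_k^T\mathsf H_ks_k|\le C|s_k|^2,\qquad \mathbb E_n|\mathsf H_ks_k|^2\le CN|s_k|^2,$$

$$\mathbb E_n|s_k\cdot r_k|\le C\gamma|s_k|,\qquad |r_k|^2\le C\gamma^2N.$$

Expanding the square and using $\gamma=N\alpha\le1$, we obtain

$$\mathbb E_n|s_k'|^2\le(1+C\alpha)|s_k|^2+C\gamma|s_k|+C\gamma^2N\le(1+C'\alpha)|s_k|^2+C'\alpha N^2.$$

Summing over rows and iterating bounds the conditional information by $C_\tau N^3$. By convexity, averaging over the samples can only decrease it. This proves (H4). $\square$

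### B. Teacher-student model in the stationary state

The teacher-student model of Ref. [1] has isotropic noise added by hand. Here we use only the noise of the algorithm. Let $y=Vx+\varepsilon$ with standard Gaussian label noise, and let the loss be $\frac12|Wx-y|^2$. The teacher $\theta=V$ is random, with $I(V)\le CN^3$ and $\|V\|\le C$ with probability tending to one. For instance, it may have Gaussian entries of variance $1/N$.

**Proposition 2.** *The theorem applies to the stationary state of SGD, for any $n_*\le\exp N$ with $n_*\gamma^2\to\infty$.*

*Proof.* Since $e=(W-V)x-\varepsilon$, assumptions (H1)–(H3) hold whenever $\|W\|$ and $\|V\|$ are bounded. The deviation $D=W-V$ satisfies

$$D'=D(1-\alpha\hat C)+\frac\alpha B\sum_b\varepsilon_bx_b^T,\qquad \hat C=\frac1B\sum_bx_bx_b^T.$$

This recursion contracts in mean square and does not involve $V$. Its stationary state is therefore unique and independent of $V$.

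Start it with independent Gaussian entries of variance $\alpha/B$. Given the inputs, the rows remain independent centred Gaussians, with a covariance obeying

$$\Gamma'=(1-\alpha\hat C)\,\Gamma\,(1-\alpha\hat C)+\alpha^2\hat C/B.$$

This map preserves order. It sends $\Gamma=\alpha/(2B)$ to $(1+\alpha^2\hat C^2)\,\alpha/(2B)$, and $\Gamma=\alpha/B$ to $(1-\alpha\hat C+\alpha^2\hat C^2)\,\alpha/B$. Since $\alpha\hat C\le1$, the stationary state is a mixture of Gaussians with

$$\frac{\alpha}{2B}\le\Gamma\le\frac\alpha B.$$

The lower bound gives $I(W|V)\le2BMN/\alpha\le CN^3/\gamma$. Independence gives $I(W)\le I(V)$. The upper bound and a net give $\mathbb P(\|D\|>1)\le\exp(CN-cN/\gamma)$, which we sum over the steps. This proves (H4). $\square$

## IV. Summary and outlook

We have shown that mini-batch SGD drives the singular values of a wide layer, locally, as Dyson Brownian motion with $\beta=1$. The isotropy assumed in Refs. [1, 8] is here a consequence of the mixing of singular vectors. The limit carries the full GOE spacing statistics, and its rate is proportional to $\alpha/B$.

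The theorem has limits. It concerns typical levels and steps, so it says nothing about spectral edges or outliers. The batch size is fixed. The condition $\gamma\to0$ makes a single update small compared with the spacing. The lower bound on $\gamma$ comes from the logarithmic gain in Lemma 4, and we do not expect it to be sharp.

The theorem allows other layers to be trained at the same time, but we have verified (H4) only for the two models of Sec. III. Proving it for fully trained deep networks, and treating adaptive optimisers, remain open.

## Appendix A: Level repulsion from Fisher information

We prove Lemma 1, a finite-$N$ relative of Voiculescu's formula for free Fisher information in terms of the cube of the density [17]. In this appendix indices run from $1$ to $N$, and $\lambda_{ij}=\lambda_i-\lambda_j$.

The Jacobian of the singular value decomposition is $\prod_{i<j}|\lambda_i^2-\lambda_j^2|\prod_i\lambda_i^{M-N}$. The information of $NW$ is at most $CN$. Integration by parts against a smooth field $\sum_i\phi_iu_iv_i^T$ therefore gives

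$$\mathbb E\sum_i\Big[\partial_i\phi_i+\phi_i\sum_{j\ne i}\Big(\frac1{\lambda_{ij}}+\frac1{\lambda_i+\lambda_j}\Big)+\frac{M-N}{\lambda_i}\phi_i\Big]\le C\Big(N\,\mathbb E\sum_i\phi_i^2\Big)^{1/2}. \tag{A1}$$

Let $0\le\chi\le1$ be smooth, compactly supported in $(0,\infty)$ and equal to one near $\Delta$. Put $\chi_i=\chi(\xi_i)$, and define

$$a(s)=\frac{s}{s^2+\eta^2},\qquad b(s)=\frac{\eta}{s^2+\eta^2},\qquad \omega_i=\sum_{k\ne i}\chi_k\,a(\lambda_{ik}).$$

We choose $\phi_i=\chi_i^2\omega_i$. In the Coulomb term, write $\chi_i/\lambda_{ij}=\chi_j/\lambda_{ij}+O(1/N)$. This error, the derivative of $\chi$, and the terms containing $\lambda_i+\lambda_j$ or $M-N$ are all bounded by $C\sum_i\chi_i|\omega_i|$.

Define

$$P_2=\sum_{i\ne j}\chi_i\chi_j^2\,b(\lambda_{ij})^2,\qquad \Pi(\eta)=\sum_{i\ne j}\frac{\chi_i\chi_j^2}{\lambda_{ij}^2+\eta^2},$$

$$T_f=\sum_{i,j,k\ \rm distinct}\chi_i\chi_j\chi_k\,f(\lambda_{ik})f(\lambda_{jk}).$$

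We have

$$a'(s)+\frac{a(s)}s=2b(s)^2,\qquad \frac{a(s)-a(s')}{s-s'}=b(s)b(s')-a(s)a(s').$$

After symmetrising, the remaining terms on the left of (A1) thus equal $2P_2+\frac12(T_b-T_a)$.

For three levels, let $\sigma$ be the sum of the three squared differences. Over the common denominator $\prod(\lambda_{ij}^2+\eta^2)$, the cyclic sum of $aa$ has numerator $\eta^2\sigma/2$, and that of $bb$ has numerator $\eta^2\sigma+3\eta^4$. Hence $0\le T_a\le T_b/2$.

Also $\sum\phi_i^2\le\sum\chi_i\omega_i^2\le\Pi+T_a$. Inserting these bounds in (A1) and absorbing $T_b$, we obtain

$$\mathbb E(P_2+T_b)\le C\big(N+\sqrt{N\,\mathbb E\Pi(\eta)}\big). \tag{A2}$$

At $\eta=1$, the Cauchy–Schwarz inequality gives $\Pi(1)^2\le N(P_2+T_b)$. With (A2) this yields $\mathbb E\Pi(1)\le CN$.

For smaller $\eta$ we use $-\eta\Pi'=2P_2$. The function $\pi=\mathbb E\Pi/N$ then satisfies $-\eta\pi'\le C(1+\sqrt\pi)$, so $\pi\le C\log^2(2/\eta)$.

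The number of levels in $N\Delta$ with $d_i<\eta$ is at most $2\eta^2\Pi(\eta)$. Its mean is at most $CN\eta^2\log^2(2/\eta)$, which proves Lemma 1. $\square$

For the remark in Sec. II B, apply the same integration by parts to $W$, with $\phi_i=\xi_i/(\xi_i^2+\epsilon^2)$. It gives

$$\mathbb E\Big(\sum_i\frac{\epsilon}{\xi_i^2+\epsilon^2}\Big)^2\le \frac{CN^2}{\epsilon}+\frac{N}{4\epsilon^2}.$$

The fraction of singular values below $\epsilon$ therefore has mean square at most $C\epsilon+1/N$.

## Appendix B: Singular sums

We prove Lemma 2. Let $\Delta'$ be as in Sec. II D. Eigenvalues outside $N\Delta'$ are at distance at least $cN$ from $N\Delta$. They contribute at most $(C/N)\sum|\nu_j|$ to each sum, which obeys the stated bounds. We now omit them.

The intervals $I_j=(\lambda_j-d_j/4,\lambda_j+d_j/4)$ are disjoint. Put

$$f=\sum_j\frac{2\nu_j}{d_j}\mathbf 1_{I_j},\qquad \Phi(z)=\sum_j\frac{\nu_j}{\lambda_j-z}.$$

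For $r<3$ and $q$ large, Lemma 1 and Hölder's inequality give

$$\mathbb E\,\mathbf 1_{\rm reg}\int|f|^r\le C\,\mathbb E\,\mathbf 1_{\rm reg}\sum_j|\nu_j|^rd_j^{1-r}\le CN[\nu]_q^r.$$

The function $|\mathrm{Im}\,\Phi(E+\mathrm i\eta)|$ is at most $C/\eta$ times the convolution of $|f|$ with $(1+E^2)^{-1}$. The real part of $\Phi$ is, up to sign, the Hilbert transform of its imaginary part. The M. Riesz theorem [18] thus gives

$$\|\Phi(\cdot+\mathrm i\eta)\|_{L^r}\le C\eta^{-1}\|f\|_{L^r},$$

which is the second claim.

Let $h_i$ be the quantity in the first claim, and let $E\in I_i$. Comparing term by term,

$$h_i\le|\Phi(E+\mathrm i)|+|\nu_i|+C\sum_{j\ne i}|\nu_j|\min\big(|\lambda_j-\lambda_i|^{-1},|\lambda_j-\lambda_i|^{-2}\big).$$

The last two terms are bounded by a constant times the convolution of $|f|$ with $\min(d_i^{-1},|s|^{-1},s^{-2})$, evaluated at $E$. This kernel is symmetric and decreasing, with mass at most $C\log(2/d_i)$. With $f^*$ the Hardy–Littlewood maximal function, it follows that

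$$h_i\le C\log(2/d_i)\,\big(f^*(E)+|\Phi(E+\mathrm i)|\big).$$

Integrating the $r$th power over the intervals $I_i$ and using the maximal theorem [18],

$$\sum_id_i\Big(\frac{h_i}{\log(2/d_i)}\Big)^r\le C\int|f|^r.$$

Hölder's inequality and Lemma 1 now bound $\|h\|_p$ whenever $p/(r-p)<2$. Taking $r$ close to $3$ covers every $p<2$. $\square$

## Appendix C: Perturbation theory for one update

We prove Lemma 3. Define

$$Q_i(z)=\sum_{j\ne i}\frac{p_jp_j^T}{\lambda_j-z},\qquad h_i=\frac{|p_i|^2}{d_i}+\|Q_i(\lambda_i)\|+\sum_{j\ne i}\frac{d_i|p_j|^2}{(\lambda_j-\lambda_i)^2}.$$

By Lemmas 1 and 2, $\|h\|_p\le C$ for all $p<2$. Since $|\mu_i^{(2)}|\le\gamma^2|p_i|^2h_i$, the first claim follows. For the second we distinguish three cases.

*Case 1: $\gamma h_i\le1/8$.* For $|\mu|\le d_i/2$ we have $\|Q_i(\lambda_i+\mu)-Q_i(\lambda_i)\|\le2|\mu|h_i/d_i$. Let $0\le s\le1$. By the Schur complement formula, $\lambda_i+\mu$ is an eigenvalue of $H+s\gamma\Xi$ exactly when

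$$\mu=s\gamma\,p_i^T\big(1+s\gamma JQ_i(\lambda_i+\mu)\big)^{-1}Jp_i.$$

This forces $|\mu|\le\frac43\gamma|p_i|^2\le d_i/6$. By continuity in $s$, the $i$th level stays in this range. Expanding at $s=1$,

$$|\mu_i-\mu_i^{(1)}-\mu_i^{(2)}|\le C\gamma^3|p_i|^2h_i^2\le C\gamma^{5/2}|p_i|^2h_i^{3/2}.$$

This has norm $O(\gamma^{5/2})$.

The complementary set, $\gamma h_i>1/8$, has measure $O(\gamma^p)$ for every $p<2$. By Hölder's inequality, both $\mu^{(1)}$ and $\mu^{(2)}$ contribute $o(\gamma^2)$ on it. It remains to bound $\mu_i$ there. Put $\eta=\gamma^{1/4}$.

*Case 2: $\gamma h_i>1/8$ and $|\mu_i|\le\eta$.* The contribution is $O(\eta\gamma^p)$, which is $o(\gamma^2)$ for $p>7/4$.

*Case 3: $|\mu_i|>\eta$.* Let $E$ lie between the old and the new position of the level, so that $E\in N\Delta$. Put $z=E+\mathrm i\eta$ and $Q=Z^T(H-z)^{-1}Z$. We claim that $\gamma\|Q\|\ge1/8$.

Suppose not. Then

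$$Z^T(H+s\gamma\Xi-z)^{-1}Z=Q(1+s\gamma JQ)^{-1}$$

has norm below $1/(4\gamma)$. Take imaginary parts. Every unit eigenvector $w$ of $H+s\gamma\Xi$ whose eigenvalue is within $\eta$ of $E$ must satisfy $|Z^Tw|^2<\eta/(2\gamma)$.

While it is within $\eta$ of $E$, the level therefore moves at a speed $|d\lambda_i/ds|\le\gamma|Z^Tw|^2<\eta/2$. But within unit time it passes through $E$ and reaches a distance larger than $\eta/2$ from it. This contradiction proves the claim.

Since $\Xi$ has rank at most $2B$, at most $2B$ levels cross any given $E$. Summing over the levels in this case gives

$$\sum_i|\mu_i|\le2B\int_{N\Delta}\big(8\gamma\|Q\|\big)^r\,dE.$$

By Lemma 2, the mean is $O(N\gamma^{3r/4})$. This is $o(N\gamma^2)$ for $8/3<r<3$. $\square$

## Appendix D: Stationary solutions of the spacing equation

The argument below combines known ideas, and we claim no novelty for it. They are coupling through common noise [19], the monotonicity of the spacing equation found by Tsai [11], and Liggett's method for translation invariant equilibria [20].

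**The equilibrium process.** Let $N$ particles on a circle of length $N$ follow

$$d\lambda_i=\sqrt2\,d\mathsf B_i+\sum_{j\ne i}\frac\pi N\cot\frac{\pi(\lambda_i-\lambda_j)}N\,dt.$$

Start them in the circular orthogonal ensemble, which is invariant [2, 21]. Extended periodically, their spacings satisfy (3) exactly, with periodic noise. Label them from a uniformly chosen particle.

The mean spacing is one. The moment $\mathbb ES^{-3/2}$ is bounded, because the two-point function vanishes linearly at zero, uniformly in $N$ [3]. The compactness argument of Sec. II E gives a limit $Y$, which is a stationary solution with $A(t)=t$.

At a fixed time, $Y$ is the spacing sequence of the GOE bulk process seen from a typical point. That process is mixing, since its cluster functions decay [3]. Hence $Y(0)$ is an ergodic sequence with mean one. We fix one such limit; Lemma 6 shows that it is unique in law.

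We now prove Lemma 6. By the *spatial mean* of a sequence we understand its limiting average over $k$, which exists by the ergodic theorem.

**The mean spacing is conserved.** Let $m$ be the spatial mean of $S(0)$. By Jensen's inequality, $\mathbb Em+\mathbb Em^{-3/2}<\infty$. Write $S_{[a,b]}=S_a+\dots+S_b$. By (5), $F_0$ is the $L^1$ limit of the partial sums of

$$\sum_{k\ge1}\Big(\frac1{S_{[0,k-1]}}-\frac1{S_{[1,k]}}+\frac1{S_{[1-k,0]}}-\frac1{S_{[-k,-1]}}\Big).$$

Each term has spatial mean zero. So does $\mathcal M(t)$, since $\mathcal M_1(t)+\dots+\mathcal M_K(t)$ has variance bounded in $K$. Hence $S(t)$ has spatial mean $m$ at all times.

**Coupling.** Put $\hat{\mathcal M}_k(s)=\mathcal M_k(A^{-1}(m^2s))/m$. By Lévy's characterisation, this is a family of Brownian motions with covariance $\Lambda_{k-l}s$, independent of $S(0)$.

The sequence $(\hat{\mathcal M}_k)$ is one-dependent, hence mixing. An ergodic factor is independent of all shift invariant variables, so $\hat{\mathcal M}$ is independent of $(m,A)$.

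Realise $Y$ with driving noise $\hat{\mathcal M}$, conditionally independent of everything else given this noise. The joint law is shift invariant, and $Y$ is independent of $(m,A)$. The process

$$S'(t)=m\,Y\big(A(t)/m^2\big)$$

solves the same equation as $S$, with the same noise. At each time, $(S'(t),m)$ has the law of $(mY(0),m)$.

**Contraction.** Put $z=S-S'$ and $c_{pq}=1/[(\lambda_p-\lambda_q)(\lambda_p'-\lambda_q')]$. Subtracting the two equations gives $dz_i=\sum_ka_{ik}z_k\,dA$, where

$$a_{ik}=\sum_{q>k}(c_{i+1,q}-c_{iq})\quad(k>i),\qquad a_{ik}=\sum_{q\le k}(c_{iq}-c_{i+1,q})\quad(k<i),$$

$$a_{ii}=-\sum_{q\le i}c_{i+1,q}-\sum_{q>i}c_{iq}.$$

The off-diagonal coefficients are positive, and telescoping gives $\sum_ia_{ik}=0$.

We check that these sums converge. For $q\ge1$, the ratio $\omega=S_0/(\lambda_q-\lambda_0)$ is at most one. By the Cauchy–Schwarz inequality and (5),

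$$\mathbb E\omega^3\le\mathbb E\omega^{1/2}\le Cq^{-1/2}.$$

Also $1/(\lambda_q'-\lambda_0')$ has $L^{3/2}$ norm at most $C/q$. Thus $\mathbb E\,c_{0q}S_0\le Cq^{-7/6}$. The other terms are symmetric, so $\mathbb E|a_{00}z_0|\le C$.

Shift invariance gives $\mathbb E\sum_{k\ne0}a_{0k}|z_k|=\mathbb E|a_{00}z_0|$, and the same identity holds with the weight $\dot A$. This justifies the rearrangements above. Differentiating $|z_0|$ and taking expectations now yields

$$\mathbb E|z_0(T)|+2\,\mathbb E\int_0^T\sum_{k\ne0}a_{0k}|z_k|\,\mathbf 1\{z_0z_k<0\}\,dA\le\mathbb E|z_0(0)|. \tag{D1}$$

**The law at a fixed time.** By (D1), the integrand tends to zero in mean along some sequence $t_j\to\infty$. The laws of $(S(t_j),m)$ and $(S'(t_j),m)$ do not depend on $j$. We can therefore pass to a joint weak limit $(S^*,S'^*,m)$, which is shift invariant.

For $k\ge1$ we have $a_{0k}\ge c_{1,k+1}-c_{0,k+1}$, a positive continuous function of finitely many spacings. Hence all the differences $z_k^*=S_k^*-S_k'^*$ have the same sign, almost surely. Their spatial mean is $m-m=0$, so $z^*=0$ by the ergodic theorem. It follows that $S(0)/m$ has the law of $Y(0)$.

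**The law of the process.** The pair $(S(0)/m,\hat{\mathcal M})$ is the product of an ergodic sequence and an independent mixing one. It is therefore ergodic, and so independent of $(m,A)$. It also has the law of the initial value and the noise of $Y$.

Repeat the coupling, now matching both the initial value and the noise. Then $z(0)=0$, and (D1) gives $z(t)=0$ for all $t$. This is (4). $\square$

## References

[1] G. Aarts, B. Lucini and C. Park, *Stochastic weight matrix dynamics during learning and Dyson Brownian motion*, Phys. Rev. E **111** (2025) 015303 [arXiv:2407.16427].

[2] F. J. Dyson, J. Math. Phys. **3** (1962) 1191.

[3] M. L. Mehta, *Random Matrices*, 3rd ed., Academic Press (2004).

[4] M. Thamm, M. Staats and B. Rosenow, *Random matrix analysis of deep neural network weight matrices*, arXiv:2203.14661.

[5] G. Aarts, O. Hajizadeh, B. Lucini and C. Park, *Dyson Brownian motion and random matrix dynamics of weight matrices during learning*, arXiv:2411.13512.

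[6] C. Park, B. Lucini and G. Aarts, *Phase diagram and eigenvalue dynamics of stochastic gradient descent in multilayer neural networks*, arXiv:2509.01349.

[7] C. Park, D. Bocchi, F. D'Amico, B. Lucini and G. Aarts, *Spectral phase transitions and trainability in neural network learning dynamics*, arXiv:2606.28486.

[8] B. R. Olsen, S. Fatehmanesh, F. Xiao, A. Kumarappan and A. Gajula, *From SGD to spectra: a theory of neural network weight dynamics*, arXiv:2507.12709.

[9] L. Erdős, B. Schlein and H.-T. Yau, arXiv:0907.5605; B. Landon and H.-T. Yau, arXiv:1504.03605.

[10] L. Erdős, T. Krüger and D. Schröder, *Random matrices with slow correlation decay*, Forum Math. Sigma **7** (2019) e8.

[11] H. Osada, arXiv:1004.0301; L.-C. Tsai, *Infinite dimensional stochastic differential equations for Dyson's model*, arXiv:1405.6692.

[12] S. Zelditch, *Random orthonormal bases of spaces of high dimension*, arXiv:1210.2069; see also P. Bourgade and H.-T. Yau, arXiv:1312.1301.

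[13] F. Yang and J. Yin, *Delocalization and bulk universality for finite-volume Anderson models at weak disorder*, arXiv:2612.36895.

[14] R. Allez and A. Guionnet, *A diffusive matrix model for invariant β-ensembles*, arXiv:1206.1460.

[15] P. Goyal et al., arXiv:1706.02677.

[16] F. Otto and C. Villani, J. Funct. Anal. **173** (2000) 361; G. Anderson, A. Guionnet and O. Zeitouni, *An Introduction to Random Matrices*, Cambridge University Press (2010), Sec. 4.4 and App. F.

[17] D. Voiculescu, Commun. Math. Phys. **155** (1993) 71.

[18] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press (1970), Chs. I–III.

[19] P. Bourgade, L. Erdős, H.-T. Yau and J. Yin, Commun. Pure Appl. Math. **69** (2016) 1815.

[20] T. M. Liggett, *Interacting Particle Systems*, Springer (1985), Ch. VIII.

[21] E. Cépa and D. Lépingle, ESAIM Probab. Stat. **5** (2001) 203.
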